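\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\duality}[2]{\left\langle #1,#2\right\rangle_{\partial\Omega}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Sum rules for the Neumann--Poincar\'e operator]
{The sharp Neumann--Poincar\'e inequality\\ from two sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_j^+(\Omega)$ be the upper min--max values, on mean-zero densities, of the adjoint Neumann--Poincar\'e operator of a bounded connected $C^{1,\alpha}$ domain $\Omega\subset\R^d$, $d\ge2$. We give a short proof of the inequalities
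$$
   \sum_{j=1}^d\lambda_j^+(\Omega)\ge\frac{d-2}{2},
   \qquad
   \lambda_1^+(\Omega)\ge\frac{d-2}{2d}
$$
of Colbrook and Sadeghi, and of the fact that balls alone attain the second. Expanding the unit normal in eigenfunctions exhibits $(d-2)/(2d)$ as a weighted average of the eigenvalues, whatever the shape of $\Omega$. Both inequalities follow at once. In the equality case, the Newtonian field of $\Omega$ agrees with that of a circumscribed ball at a point of contact, so the two bodies coincide. The argument uses no polarization tensor, no auxiliary Hilbert space, and no theory of ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

The adjoint Neumann--Poincar\'e operator $K^*$ describes the normal derivative of a single-layer potential on the surface that carries it. For a $C^{1,\alpha}$ surface it is compact and self-adjoint in the energy inner product \cite{KPS}. Its eigenvalues depend on the shape of the enclosed body but not on its size, and they determine the quasistatic resonances of a small particle of that shape.

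Write $\lambda_1^+(\Omega)\ge\lambda_2^+(\Omega)\ge\cdots$ for the positive eigenvalues of $K^*$ on mean-zero densities, completed by zeros if there are only finitely many. For a ball in $\R^3$ the first of them is $1/6$. Miyanishi and Suzuki \cite{MS} conjectured that every other smooth simply connected closed surface gives a larger value, and verified this for ellipsoids. Colbrook and Sadeghi \cite[Theorem~1.1]{CS} settled the conjecture in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $d\ge2$, $0<\alpha<1$, and $\Omega\subset\R^d$ is a bounded connected domain with $C^{1,\alpha}$ boundary. Then
\begin{equation}\label{eq:main-sum}
   \sum_{j=1}^d\lambda_j^+(\Omega)\ge\frac{d-2}{2},
\end{equation}
and consequently
\begin{equation}\label{eq:main-max}
   \lambda_1^+(\Omega)\ge c_d:=\frac{d-2}{2d}.
\end{equation}
The domains with $\lambda_1^+(\Omega)=c_d$ are precisely the balls.
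\end{theorem}

The proof in \cite{CS} inverts $\frac12I-K^*$ to build a trial space, expresses the Ritz values through the polarization tensor, and bounds that tensor by a Hashin--Shtrikman inequality. Its equality case passes through the converse of Newton's theorem on ellipsoids and the integral formulas for depolarization factors. For smooth domains with connected boundary, Ando, Kang, Miyanishi, and Putinar \cite{AKMP} transfer the operator by a unitary equivalence to the Bergman space of harmonic gradients. There \eqref{eq:main-sum} comes from Poisson's equation tested on constant fields. It is the first of a family of sum inequalities, whose equality cases again lead to ellipsoids.

Our proof stays in the space in which the theorem is posed and needs no trial space. Let $(\varphi_k)$ be an orthonormal eigenbasis, with eigenvalues $\mu_k$ and dipole moments $m_k=\int_{\partial\Omega}x\,\varphi_k\dd\sigma$. By Green's formula, the unit normal has the expansion
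$$
   \nu=\sum_k\bigl(\tfrac12-\mu_k\bigr)m_k\,\varphi_k .
$$
We pair this expansion with $x$, and we compute its norm. The outcome is that the weights $w_k=(\frac12-\mu_k)|m_k|^2/|\Omega|$ lie in $[0,1]$ and satisfy
\begin{equation}\label{eq:intro-rules}
   \sum_kw_k=d,
   \qquad
   \sum_k\mu_kw_k=\frac{d-2}{2}.
\end{equation}
This gives both inequalities. If $\lambda_1^+=c_d$, all the weight sits at $c_d$, and the Newtonian field of $\Omega$ equals $(x-z)/d$ on $\partial\Omega$ for some point $z$. Evaluating the field at the boundary point farthest from $z$ shows that $\Omega$ is a ball.

The ingredients have a long history. In three dimensions, identities of the form \eqref{eq:intro-rules} are known in the optics of small particles as sum rules for dipole strengths; see Fuchs \cite{Fuchs} and Fuchs and Liu \cite{FL}. The norm of $\nu$ is also computed in \cite[Lemma~4.1]{CS}, and the step from the weights to \eqref{eq:main-sum} is the usual proof of Ky Fan's principle \cite{Fan}. Comparison at a contact point is the device of Dive \cite{Dive} and Nikliborc \cite{Nikliborc}, recounted in \cite[Section~3]{KM}. They must first construct an ellipsoid with a prescribed interior field, whereas we need only a ball. Wang and Zhang \cite{WZ} treat a similar rigidity question, arising from another inequality, by applying the maximum principle to angular derivatives. The contribution of this paper is to show that the sum rules and a single contact point suffice for all of Theorem~\ref{thm:main}. None of the results mentioned in this paragraph is assumed below.

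\section{Layer potentials and the energy space}\label{sec:energy}

Fix $\Omega$ as in Theorem~\ref{thm:main}, with outward unit normal $\nu=(\nu_1,\dots,\nu_d)$. All spaces are real, and $\omega$ is the area of the unit sphere in $\R^d$. Let $\Gamma(x)=\frac1{2\pi}\log|x|$ if $d=2$, and $\Gamma(x)=-|x|^{2-d}/((d-2)\omega)$ if $d\ge3$. In either case
$$
   \nabla\Gamma(x)=\frac{x}{\omega|x|^d},
   \qquad \Delta\Gamma=\delta_0 .
$$
The operators
$$
   S\varphi(x)=\int_{\partial\Omega}\Gamma(x-y)\varphi(y)\dd\sigma(y),
   \qquad
   K^*\varphi(x)=\int_{\partial\Omega}\nu(x)\cdot\nabla\Gamma(x-y)\varphi(y)\dd\sigma(y)
$$
extend by continuity to densities in $H^{-1/2}(\partial\Omega)$. We write $\duality{\varphi}{f}$ for the pairing of such a density with $f\in H^{1/2}(\partial\Omega)$, or with the trace of $f\in H^1(\Omega)$. Put
$$
   \cH_0^*:=\{\varphi\in H^{-1/2}(\partial\Omega):\duality{\varphi}{1}=0\},
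   \qquad
   \ip{\varphi}{\psi}_*:=-\duality{\varphi}{S\psi}.
$$
We take two standard facts from layer-potential theory \cite{McLean,KPS}.
\begin{enumerate}
\item[(i)] The form $\ip{\cdot}{\cdot}_*$ is an inner product on $\cH_0^*$, with norm equivalent to that of $H^{-1/2}(\partial\Omega)$. On this Hilbert space $K^*$ is a compact self-adjoint operator.
\item[(ii)] For $\varphi\in\cH_0^*$, the potential $S\varphi$ is a harmonic function in $H^1(\Omega)$ with interior normal derivative $(K^*-\frac12I)\varphi$. That is,
\begin{equation}\label{eq:green}
   \int_\Omega\nabla S\varphi\cdot\nabla v\dd x
   =\duality{(K^*-\tfrac12I)\varphi}{v}
   \qquad(v\in H^1(\Omega)).
\end{equation}
\end{enumerate}
By (i), $\cH_0^*$ has an orthonormal basis $(\varphi_k)_{k\ge1}$ with $K^*\varphi_k=\mu_k\varphi_k$. The $\mu_k$ are listed in no particular order and may be zero or negative. The upper min--max values $\lambda_j^+(\Omega)$ are the positive $\mu_k$ in nonincreasing order, with multiplicity, followed by zeros if these run out.

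We recall the classical computation for the ball.

\begin{proposition}[The ball]\label{prop:ball}
Every ball $B\subset\R^d$ has $\lambda_1^+(B)=c_d$.
\end{proposition}

\begin{proof}
Translations and dilations preserve the spectrum, so let $B$ be the unit ball. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell\ge1$, and define $u=Y$ in $B$ and $u=|x|^{2-d-2\ell}Y$ outside $B$. Then $u$ is continuous and harmonic off $\partial B$, and its radial derivative jumps by $-(2\ell+d-2)Y$ across $\partial B$. Hence $u+(2\ell+d-2)SY$ is harmonic in $\R^d$. It tends to zero at infinity (for $d=2$, because $Y$ has mean zero on $\partial B$), so it vanishes identically. Now (ii) gives
$$
   K^*Y=\Bigl(\frac12-\frac{\ell}{2\ell+d-2}\Bigr)Y=\frac{d-2}{2(2\ell+d-2)}\,Y .
$$
These eigenfunctions span a dense subspace of $\cH_0^*$, and $\ell=1$ gives the largest eigenvalue, $c_d\ge0$.
\end{proof}

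\section{Dipole moments and the sum rules}\label{sec:rules}

By the divergence theorem, each $\nu_i$ belongs to $\cH_0^*$. To find its energy we use the Newtonian field
\begin{equation}\label{eq:field}
   E_\Omega(x):=\int_\Omega\nabla\Gamma(x-y)\dd y
   =\frac1\omega\int_\Omega\frac{x-y}{|x-y|^d}\dd y .
\end{equation}
The kernel is locally integrable and $\Omega$ is bounded, so $E_\Omega$ is continuous on $\R^d$.

\begin{lemma}[Flux identity]\label{lem:flux}
On $\partial\Omega$ one has $E_\Omega=-(S\nu_1,\dots,S\nu_d)$, and
\begin{equation}\label{eq:flux}
   \sum_{i=1}^d\norm{\nu_i}_*^2=\int_{\partial\Omega}E_\Omega\cdot\nu\dd\sigma=|\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Omega$, the divergence theorem for the $W^{1,1}$ function $y\mapsto\Gamma(x-y)$ gives $S\nu_i(x)=-(E_\Omega)_i(x)$. Taking traces proves the first assertion, and with it the first equality in \eqref{eq:flux}. For the second, integrate Gauss's formula
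$$
   \int_{\partial\Omega}\nu(x)\cdot\nabla\Gamma(x-y)\dd\sigma(x)=1
$$
over $y\in\Omega$. Fubini's theorem applies because $\int_\Omega|x-y|^{1-d}\dd y$ is bounded in $x$.
\end{proof}

Attach to each eigenfunction the quantities
$$
   a_k:=\frac12-\mu_k,
   \qquad
   m_k:=\bigl(\duality{\varphi_k}{x_i}\bigr)_{i=1}^d\in\R^d,
   \qquad
   w_k:=\frac{a_k|m_k|^2}{|\Omega|}.
$$

\begin{proposition}[Sum rules]\label{prop:rules}
For all $i$ and $k$,
\begin{equation}\label{eq:coefficients}
   \ip{\nu_i}{\varphi_k}_*=a_km_{k,i}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rules}
   0\le w_k\le1,
   \qquad
   \sum_kw_k=d,
   \qquad
   \sum_k\mu_kw_k=\frac{d-2}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varphi=\varphi_k$ in \eqref{eq:green}. The choice $v=S\varphi_k$ gives $a_k=\int_\Omega|\nabla S\varphi_k|^2\dd x\ge0$, so $w_k\ge0$. The choice $v=x_i$ gives
$$
   a_km_{k,i}=-\int_\Omega\partial_iS\varphi_k\dd x
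   =-\duality{\nu_i}{S\varphi_k}=\ip{\nu_i}{\varphi_k}_*,
$$
which is \eqref{eq:coefficients}. Thus, for $e\in\R^d$, we have $e\cdot\nu=\sum_ka_k(e\cdot m_k)\varphi_k$ in $H^{-1/2}(\partial\Omega)$. Pairing with $e\cdot x$ and using the divergence theorem, we obtain
$$
   |\Omega|\,|e|^2=\sum_ka_k(e\cdot m_k)^2 .
$$
Taking $e=m_k$ and keeping only the $k$th term shows that $w_k\le1$. Summing instead over the coordinate vectors $e$ shows that $\sum_kw_k=d$. Finally, Parseval's identity and \eqref{eq:flux} give
$$
   \sum_ka_kw_k=\frac1{|\Omega|}\sum_ka_k^2|m_k|^2
   =\frac1{|\Omega|}\sum_{i=1}^d\norm{\nu_i}_*^2=1,
$$
whence $\sum_k\mu_kw_k=\frac d2-1$.
\end{proof}

\section{The eigenvalue bounds}\label{sec:bounds}

Only \eqref{eq:rules} is needed for this step.

\begin{theorem}[Lower bounds]\label{thm:bounds}
Inequalities \eqref{eq:main-sum} and \eqref{eq:main-max} hold.
\end{theorem}

\begin{proof}
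Let $t=\lambda_d^+(\Omega)\ge0$. Counted with multiplicity, the eigenvalues exceeding $t$ are exactly those of $\lambda_1^+(\Omega),\dots,\lambda_d^+(\Omega)$ that differ from $t$. Hence \eqref{eq:rules} yields
$$
   \frac{d-2}{2}
   =d\cdot t+\sum_k(\mu_k-t)w_k
   \le d\cdot t+\sum_{k:\,\mu_k>t}(\mu_k-t)
   =\sum_{j=1}^d\lambda_j^+(\Omega)
   \le d\,\lambda_1^+(\Omega).\qedhere
$$
\end{proof}

\section{Rigidity from one contact point}\label{sec:rigidity}

If $B$ is a ball with centre $z$ and radius $R$, then symmetry makes $E_B$ a constant multiple of the normal on $\partial B$. By \eqref{eq:flux} the multiple is $|B|/|\partial B|=R/d$, so
\begin{equation}\label{eq:ball-field}
   E_B(x)=\frac{x-z}{d}\qquad(x\in\partial B).
\end{equation}
We show that an extremal domain has the same boundary field, and that no other body does.

\begin{theorem}[Rigidity]\label{thm:rigidity}
If $\lambda_1^+(\Omega)=c_d$, then $\Omega$ is a ball.
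\end{theorem}

\begin{proof}
Every $\mu_k$ is at most $c_d$, that is, $a_k\ge1/d$. By \eqref{eq:rules},
$$
   \sum_k\Bigl(a_k-\frac1d\Bigr)a_k|m_k|^2=|\Omega|\sum_k(c_d-\mu_k)w_k=0 .
$$
All terms are nonnegative, so $a_km_k=m_k/d$ for every $k$. By Lemma~\ref{lem:flux} and \eqref{eq:coefficients},
$$
   \duality{\varphi_k}{(E_\Omega)_i-x_i/d}
   =\ip{\varphi_k}{\nu_i}_*-m_{k,i}/d=0 .
$$
The continuous function $(E_\Omega)_i-x_i/d$ is therefore annihilated by every mean-zero density, and so is constant on $\partial\Omega$. Thus there is $z\in\R^d$ with
\begin{equation}\label{eq:extremal-field}
   E_\Omega(x)=\frac{x-z}{d}\qquad(x\in\partial\Omega).
\end{equation}

Let $B$ be the smallest open ball centred at $z$ that contains $\Omega$, and choose $p\in\partial B\cap\partial\Omega$. Then $E_B(p)=E_\Omega(p)$ by \eqref{eq:ball-field} and \eqref{eq:extremal-field}, and \eqref{eq:field} gives
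$$
   \int_{B\setminus\Omega}\frac{(p-z)\cdot(p-y)}{|p-y|^d}\dd y=0 .
$$
The integrand is strictly positive, because $B$ lies on one side of its tangent plane at $p$. Hence $B\setminus\Omega$ has measure zero, and $\Omega\subset B\subset\overline\Omega$. A domain with $C^1$ boundary is the interior of its closure, so $\Omega=B$.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:bounds} and~\ref{thm:rigidity} and Proposition~\ref{prop:ball}.

\begin{remark}[Role of the hypotheses]
Beyond facts (i) and (ii), the proof makes no use of the H\"older continuity of $\nu$ or of the connectedness of $\Omega$. In particular, it does not require $\frac12I-K^*$ to be invertible, and possible cavities in $\Omega$ need no separate treatment.
\end{remark}

\end{document}
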